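# Finite subgroups of the plane Cremona group in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify up to conjugacy the finite groups of birational automorphisms of the projective plane over an algebraically closed field of characteristic 2. There is no restriction on the order of the group, and embeddings are classified as well as subgroups.

**Contents**

1. Introduction
2. First examples
3. Rational $G$-surfaces
4. Automorphisms of conic bundles
5. Automorphisms of Del Pezzo surfaces
6. Elementary links
7. Birational classes of minimal $G$-surfaces
8. What is left?
9. Table

## 1. Introduction

The plane Cremona group $\mathrm{Cr}_k(2)$ consists of the birational self-maps of $\mathbb P^2$ over a field $k$. The finite subgroups of its one-dimensional counterpart $\mathrm{PGL}_2(k)$ were found by Klein in characteristic zero and by Dickson in positive characteristic.

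In dimension two and over $\mathbb C$, the problem goes back to Bertini, Kantor and Wiman. Its modern treatment is due to Dolgachev and Iskovskikh [8], who describe the groups acting minimally on Del Pezzo surfaces and conic bundles and compare them by means of elementary links. Two of the problems left open in [8, §9] are the conjugacy of groups acting on conic bundles and the extension of the classification to positive characteristic.

In characteristic $p$, actions of order prime to $p$ lift to characteristic zero, by a result of Serre [17]. Dolgachev [6] studied elements of order $p^s$. The automorphism groups of Del Pezzo surfaces were determined by Dolgachev and Duncan [7] in degrees 3 and 4, and by Dolgachev and Martin [9] in degrees 1 and 2. These works do not classify the groups acting on conic bundles, and they do not solve the conjugacy problem.

Our goal is to do both over an algebraically closed field of characteristic 2, where every group of even order is wild. The result is Theorem 7.1, summarized in §9. Every embedding of a finite group in $\mathrm{Cr}_k(2)$ is conjugate to a member of exactly one of six families, and we determine when two members of a family are conjugate. The families are:

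- minimal actions on Del Pezzo surfaces of degree at most 3;
- minimal actions without fixed points on Del Pezzo surfaces of degree 6, 8 or 9;
- product actions on $\mathbb P^1\times\mathbb P^1$;
- three families of de Jonquières type, called affine, dihedral and inseparable.

The answer is quite different from the complex one. Every extension of a finite subgroup of $\mathrm{PGL}_2(k)$ by an elementary abelian 2-group occurs. Del Pezzo surfaces of degrees 4 and 5 give no additional classes. Conic bundles with four singular fibres have extra conjugacies, governed by triality.

The proof has two steps. We first show that an action on a conic bundle is determined by the action on the base and the action of its kernel on the generic fibre, and that all compatible pairs occur. We then follow the elementary links and show that they produce no identifications beyond a short list.

We should mention the closest work over $\mathbb C$. The use of Hilbert's Theorem 90 and Tsen's theorem in the de Jonquières group comes from Beauville [1] and Blanc [2]. Nonsolvable groups were treated by Tsygankov [18], and linearization by Pinardin, Sarikyan and Yasinsky [14]. Actions on Del Pezzo surfaces were classified by Cheltsov, Tschinkel and Zhang [4], [5]. The equivalences (a), (c) and (d) of §7.1 have complex counterparts in [4], [5] and [19].

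## 2. First examples

### 2.1. Notation

From now on $k$ is algebraically closed of characteristic 2, and $K=k(x)$. We write $n$ or $\mu_n$ for a cyclic group, $D_{2n}$ for the dihedral group of order $2n$, and $A:B$ for a semidirect product. Root systems and Carter classes [3] are printed as $\mathsf A_n,\mathsf E_n$.

An *action* of a finite group $G$ is an embedding $G\to\mathrm{Cr}_k(2)$. Two actions are *equivalent* if they are conjugate. The conjugacy classes of subgroups isomorphic to $G$ are the orbits of $\mathrm{Aut}(G)$ on the classes of actions. Two actions with values in the de Jonquières group
$$\mathrm{dJ}(2)=\mathrm{PGL}_2(K):\mathrm{PGL}_2(k)$$
are *fibrewise equivalent* if they are conjugate in this group.

By Dickson's theorem (see [7], [10]), a finite subgroup of $\mathrm{PGL}_2$ over an algebraically closed field of characteristic 2 is conjugate to one of the following:

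- $V:\mu_m$, where $m$ is odd and $V$ is a group of translations, possibly zero;
- $D_{2n}$ with $n\ge3$ odd;
- $\mathrm{SL}_2(q)$ with $q=2^r\ge4$.

### 2.2. Inseparable de Jonquières groups

Put $E=K^*/K^{*2}$. Assigning to a function the set of points where its order is odd, we identify $E$ with the group of finite subsets of $\mathbb P^1$ of even cardinality. The determinant gives a homomorphism
$$\delta:\mathrm{dJ}(2)\to\mathcal W:=E:\mathrm{PGL}_2(k).$$

This homomorphism splits. Indeed, $L=k(\sqrt x)$ is a two-dimensional vector space over $K$, and automorphisms of $K$ extend uniquely to $L$. Hence $(L^*/K^*):\mathrm{PGL}_2(k)$ is a subgroup of $\mathrm{dJ}(2)$. Multiplication by $a\in L^*$ has determinant $a^2$, so $\delta$ maps this subgroup isomorphically onto $\mathcal W$. We regard $\mathcal W$ as a subgroup of $\mathrm{dJ}(2)$ in this way. Then $E$ consists of the maps
$$(x,y)\mapsto\Bigl(x,\frac{ay+bx}{by+a}\Bigr),\qquad (a:b)\in\mathbb P^1(K),$$
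all of which fix the inseparable bisection $y^2=x$.

For a finite set $\Sigma\subset\mathbb P^1$ with stabilizer $P_\Sigma\subset \mathrm{PGL}_2(k)$, put
$$\mathcal B_\Sigma=2^\Sigma:P_\Sigma,\qquad \mathcal W_\Sigma=\mathcal B_\Sigma\cap\mathcal W .$$
These groups act on $\mathbb Q^\Sigma$ by signed permutations.

### 2.3. Monomial groups

Let $T=(k^*)^2$.

**Lemma 2.1.** *A finite subgroup $G$ of $T:\mathrm{GL}_2(\mathbb Z)$ is conjugate under $T$ to $A:W$, where $A=G\cap T$ has odd order and $W$ is the image of $G$ in $\mathrm{GL}_2(\mathbb Z)$.*

*Proof.* We need $H^1(W,T/A)=0$. The group $T/A$ is uniquely 2-divisible and $\#W$ divides 8 or 12. So it suffices to treat $W=\langle w\rangle$ of order 3, and then $w-1$ is surjective on $T/A$. ∎

### 2.4. Six points

An involution of $\mathbb P^2$ is an *elation*: it is conjugate to $(x_0:x_1+x_2:x_2)$. Its fixed locus is a line, the *axis*, and it preserves every line through one point, the *centre*.

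The tangents of a smooth conic pass through one point, the *nucleus*. The projection from the nucleus restricts to the Frobenius morphism of the conic.

A *hyperoval* is a set projectively equivalent to six points of $\mathbb P^2(\mathbb F_4)$ with no three collinear. It is classical that all hyperovals are projectively equivalent, that their stabilizer is $A_6$, and that each of the six points is the nucleus of the conic through the other five.

**Lemma 2.2.** *Let $G\subset\mathrm{PGL}_3(k)$ preserve a set of six points in general position. Then $G\subset A_6$. If $G$ is transitive on the set, one of the following holds.*

1. *$G=A_4$ or $S_4$, and the involutions of the normal subgroup $2^2$ have a common centre and distinct axes.*
2. *$G=3^2:4$, $A_5$ or $A_6$, the set is a hyperoval, and $G$ has no fixed point.*

*Proof.* A transposition would fix four points in general position. The forms $x_0^2,\ x_0x_2,\ x_2^2,\ x_1^2+x_1x_2$ are invariant under the elation above, so any three of its orbits lie on a conic. This excludes a product of three transpositions. An element of order 4 has a single fixed point, which excludes a 4-cycle. Every odd permutation has a power of one of these types, so $G\subset A_6$. The five groups listed are the transitive subgroups of $A_6$.

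In the first case the three involutions fix three different pairs of the points, so their axes are distinct. Commuting elations with distinct axes have the same centre.

Suppose $G=A_5$ or $A_6$. An element of order 5 permutes five of the points. On the conic through them they form a set equivalent to $\mathbb P^1(\mathbb F_4)$. The element fixes only the nucleus and two points of the conic, so the sixth point is the nucleus. A subgroup $D_{10}$ exchanges the other two fixed points, and $G$ moves the nucleus.

Finally, $3^2:4$ contains $(123)$ and $(456)$. In suitable coordinates the first is $\mathrm{diag}(1,\omega,\omega^2)$ with $\omega^3=1$. The six points are then the coordinate points and the orbit of $(1:1:1)$, and the assertion follows. ∎

## 3. Rational $G$-surfaces

A *$G$-surface* is a smooth projective rational surface with a faithful regular action of $G$. Maps between $G$-surfaces are required to be equivariant. The regularization argument of [8, §3.4] needs only resolution of surface singularities. Hence classes of actions correspond to birational classes of $G$-surfaces.

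We call a Del Pezzo $G$-surface *minimal* if $\operatorname{rank}\mathrm{Pic}(S)^G=1$, and a conic bundle *minimal* if this rank is 2. The surface $\mathbb P^1\times\mathbb P^1$ is denoted by $Q$ when $G$ exchanges the rulings, and by $\mathbf F_0$ otherwise. A conic bundle with singular fibres over $\Sigma\subset\mathbb P^1$ has $K_S^2=8-\#\Sigma$.

Results on surfaces over perfect fields apply to $G$-surfaces, even for wild $G$. To see this, choose a Galois extension $F'/F$ with group $G$ of perfect fields containing $k$. The twist $S_{F'}/G$ is a surface over $F$, and Galois acts on its geometric Picard group as $G$ acts on $\mathrm{Pic}(S)$. Its extremal contractions are the twists of those of $S$. Thus [12] gives the following.

**Theorem 3.1.** *Every $G$-surface has a birational morphism to a minimal Del Pezzo surface or a minimal conic bundle. A minimal Del Pezzo surface is $\mathbb P^2$, $Q$, or has degree at most 6. A minimal conic bundle has $K_S^2\neq7$. If $K_S^2=6,5,3$, it is the blowup of an orbit of length $2,4,1$ on a minimal Del Pezzo surface of degree $8,9,4$ respectively, and it is a Del Pezzo surface.*

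## 4. Automorphisms of conic bundles

### 4.1. Groups acting on the generic fibre

The next lemma is a special case of the theory in [10]. We include the proof, since we need the centralizers.

**Lemma 4.1.** *Let $\nu:N\to\mathrm{PGL}_2(K)$ be an embedding of a nontrivial finite group, and let $C$ be the centralizer of its image. Up to conjugacy $\nu$ is of one of the following types, and the invariants indicated are complete.*

- **Affine.** *$N=V:\mu_m$ acts by $y\mapsto\chi(n)y+b_n$, where $\chi:N\to k^*$ has kernel $V$. If $V=0$, the invariant is $\{\chi,\chi^{-1}\}$ and $C=K^*$. If $V\neq0$, the invariants are $\chi$ and the embedding $\beta=b|_V:V\to K$ up to a factor in $K^*$. Then $C=K$ for $m=1$, and $C=1$ for $m>1$.*
- **Dihedral.** *$N=D_{2n}$ acts by $y\mapsto\chi(t)y$ for $t\in\mu_n$, and by $y\mapsto f/y$. The invariants are $\{\chi,\chi^{-1}\}$ and the class of $f$ in $E$, and $C=1$.*
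- **Inseparable.** *$\nu(N)\subset E$. The invariant is the embedding $\delta\nu:N\to E$, and $C=E$.*
- **Simple.** *$\nu$ is an isomorphism onto $\mathrm{SL}_2(q)$, unique up to inner automorphisms, and $C=1$.*

*Proof.* A nontrivial element of odd order has eigenvalues $\lambda,\zeta\lambda$ with $1\ne\zeta\in k$. Its trace lies in $K$, so $\lambda\in K$ and its two fixed points are rational.

Now apply Dickson's theorem over $\bar K$. For cyclic groups of odd order and for dihedral groups, move these two points to $0$ and $\infty$. For $\mathrm{SL}_2(q)$, the points of the orbit of length $q+1$ are fixed by elements of odd order, so we can move three of them to $0,1,\infty$. If $V\ne0$ and the unique fixed point of $V$ is rational, move it to $\infty$; the point is always rational when $m>1$. In these cases the invariants and centralizers are read off from the formulas.

Suppose finally that $N=V$ and the fixed point is not rational. A matrix $M$ representing an element $n\neq1$ satisfies $M^2=\det M$, and $\det M$ is not a square. Thus $K[M]\cong L$, and $K^2$ is a line over $L$. If $XM=cMX$ with $X$ invertible, then $c^2=1$, so $c=1$ and $X\in L^*$. Hence $C=L^*/K^*=E$, and this group contains $\nu(N)$. ∎

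### 4.2. Extensions

Let $\pi:G\to\mathrm{PGL}_2(k)$ be a homomorphism with kernel $N$ and image $P$. Call the conjugacy class of an embedding $\nu:N\to\mathrm{PGL}_2(K)$ *invariant* if for each $g\in G$ some $h\in\mathrm{dJ}(2)$ lying over $\pi(g)$ satisfies
$$h\nu(n)h^{-1}=\nu(gng^{-1})\quad\text{for all } n\in N.\tag{4.1}$$
Every action $\rho:G\to\mathrm{dJ}(2)$ gives such a pair $(\pi,\nu)$, with $\nu=\rho|_N$. We call it the *datum* of $\rho$. The *type* of $\rho$ is the type of $\nu$.

**Theorem 4.2.** *Restriction to $N$ is a bijection from the $\mathrm{PGL}_2(K)$-conjugacy classes of actions lifting $\pi$ to the invariant classes of embeddings $N\to\mathrm{PGL}_2(K)$.*

*Proof.* By Hilbert's Theorem 90 and Tsen's theorem, the $P$-module $K^*$ is cohomologically trivial, and so is its twist by any sign character [16, Chapters IX–X]. In particular $H^1(P,\mathrm{PGL}_2(K))=1$, which settles the case $N=1$.

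Let $N\ne1$ and fix $\nu$. The pairs $(g,h)$ as in (4.1) form an extension $\tilde G$ of $G$ by the abelian group $C$. The pairs $(n,\nu(n))$ form a normal subgroup, and we obtain
$$1\to C\to\tilde G/N\to P\to1.$$
The actions that lift $\pi$ and extend $\nu$ are the splittings of this sequence. So it suffices to show that $H^1(P,C)=H^2(P,C)=0$.

By Lemma 4.1, a nontrivial $C$ is one of three modules. The first is $K^*$ twisted by a sign character. The second is $K$ with a semilinear action, which is cohomologically trivial by Hilbert's Theorem 90 and the normal basis theorem. The third is $E$ with its natural action. Since squaring is injective in characteristic 2, the sequence
$$1\to K^*\xrightarrow{\ 2\ }K^*\to E\to1$$
is exact, so $E$ is cohomologically trivial too. ∎

Let us spell out the invariance condition. In the affine case with $V\ne0$, let $H$ be the space of additive maps $h:V\to k$ such that $h(nvn^{-1})=\chi(n)h(v)$ for $n\in N$. Then $\beta$ is a $K$-point of $\mathbb P(H)$, that is, a morphism $\mathbb P^1\to\mathbb P(H)$. Its image lies in no hyperplane $h(v)=0$ with $v\neq0$.

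**Corollary 4.3.** *The class of $\nu$ is invariant exactly under the following conditions.*

- *Affine type, $V=0$: each element of $G$ centralizes or inverts $N$.*
- *Affine type, $V\ne0$: $G$ centralizes $N/V$, and $\beta:\mathbb P^1\to\mathbb P(H)$ is equivariant. If the first condition holds, such a $\beta$ exists.*
- *Dihedral type: $G=N\times P$, and the class of $f$ is $P$-invariant.*
- *Inseparable type: $N\to E$ is $P$-equivariant.*
- *Simple type: $G=N\times P$.*

*In particular, every extension of a finite subgroup of $\mathrm{PGL}_2(k)$ by an elementary abelian 2-group embeds in $\mathrm{Cr}_k(2)$.*

*Proof.* The conditions say that $G$ preserves the invariants of Lemma 4.1. In the dihedral and simple cases $G$ then acts on $N$ by inner automorphisms, and $N$ has trivial centre, so $G=N\times P$. The equivariant morphisms $\mathbb P^1\to\mathbb P(H)$ are the rational points of a Severi–Brauer variety over $K^P$. By Tsen's theorem they are dense, so some of them avoid the finitely many hyperplanes. ∎

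In the dihedral case we may take $f\in K^P$, because $H^1(P,K^{*2})=0$, and let $P$ act trivially on $y$.

**Example 4.4.** Suppose that $N=V\cong2^2$ is of affine type and that $\beta:\mathbb P^1\to\mathbb P(H)$ is an isomorphism. Identify the base with $\mathbb P(H)$ by $\beta$. Then the datum depends only on $G$ and $V$. We call its fibrewise class the *tautological class* of $(G,V)$.

### 4.3. Singular fibres

Let $G$ act on a conic bundle $S$ with singular fibres over $\Sigma$. Order the two components of each singular fibre. The action on the base and on the components gives a homomorphism $\sigma:G\to\mathcal B_\Sigma$. The bundle is minimal if and only if $\sigma(G)$ has no nonzero invariant vector in $\mathbb Q^\Sigma$.

**Proposition 4.5.** *We have $\sigma(G)\subset\mathcal W_\Sigma$. For minimal conic bundles the following hold.*

1. *If $N=1$, or the type is affine or simple, then $\Sigma=\emptyset$. For the dihedral type, $\Sigma$ is the class of $f$ in $E$. For the inseparable type, $\Sigma\ne\emptyset$.*
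2. *Let $\Sigma\neq\emptyset$. The fibrewise classes of inseparable type with this set $\Sigma$ correspond, by means of $\sigma$, to the $\mathcal B_\Sigma$-conjugacy classes of embeddings $G\to\mathcal W_\Sigma$ without nonzero invariant vectors.*

*Proof.* A smooth model of the generic fibre over the local ring of $b\in\mathbb P^1$ is given by a lattice in $K^2$, up to a scalar. Define its *parity* as the order at $b$ of the determinant of a basis, modulo 2. The group $\mathrm{dJ}(2)$ acts on the pairs $(b,i)\in\mathbb P^1\times\mathbb Z/2$ through $\delta$.

A smooth fibre of $S$ has a parity. A singular fibre has two contractions. They differ by an elementary transformation, so their parities are opposite. It follows that $\sigma$ and $\delta\rho$ are conjugate by a finite subset of $\mathbb P^1$, possibly of odd cardinality. Such a conjugation preserves $\mathcal W$ and is trivial on $E$. Hence $\sigma(G)\subset\mathcal W_\Sigma$ and $\sigma|_N=\delta\nu$. If $S$ is minimal, $\Sigma$ is the set of points $b$ such that some element of $G$ exchanges $(b,0)$ and $(b,1)$.

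Write $\delta\rho(g)=(c_g,\pi(g))$. Since $H^1(P,E)=0$, the class of the cocycle $c$ is determined by $c|_N=\delta\nu$. It is therefore zero if $N=1$ or the type is affine or simple. For the dihedral type it is represented by $g\mapsto\varepsilon(g)f$, where $\varepsilon:G\to D_{2n}\to\mathbb Z/2$ is the natural map. For the inseparable type $c|_N\ne0$. This proves (1).

In (2), $\sigma$ determines the datum, hence the fibrewise class. Conversely, an embedding $G\to\mathcal W_\Sigma\subset\mathrm{dJ}(2)$ without invariant vectors is an action. By the above, its minimal conic bundles have singular set $\Sigma$ and give back the embedding up to conjugacy. By (1) we have $N\ne1$, so the type is inseparable. ∎

### 4.4. Minimal ruled surfaces

A *product action* is an action $(\pi_1,\pi_2):G\to\mathrm{PGL}_2(k)^2$ on $\mathbf F_0$. By Theorem 4.2, an action in $\mathrm{dJ}(2)$ is fibrewise equivalent to a product action exactly when
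$$\nu\text{ is conjugate to the restriction of a homomorphism } G\to\mathrm{PGL}_2(k).\tag{4.2}$$

**Lemma 4.6.** *If $\Sigma=\emptyset$ and (4.2) fails, the type is affine with $V\ne0$.*

*Proof.* By Corollary 4.3 and Proposition 4.5, only the case $N=\mu_m$ needs an argument. Let $G$ act on $k^*$ by the same signs as on $N$. We must extend $\chi$ to a cocycle $G\to k^*$, and the obstruction lies in $H^2(P,k^*)$. This group vanishes, because $k^*$ is uniquely 2-divisible and the odd Sylow subgroups of $P$ are cyclic. ∎

Condition (4.2) fails whenever $\beta$ is not constant. It can also fail for constant $\beta$, as it does for the cyclic group of order 4.

## 5. Automorphisms of Del Pezzo surfaces

### 5.1. Degrees 9, 8 and 6

The groups without fixed points are the classical ones. On $\mathbb P^2$ they are affine groups with irreducible linear part and no fixed point in $\mathbb A^2$, the monomial groups $A:3$ and $A:S_3$ with $A\ne1$, and the primitive groups listed by Hartley [11]. On $Q$, by Dickson's theorem and Goursat's lemma, they are either monomial or one of $\mathrm{SL}_2(q)\wr2$, $\mathrm{SL}_2(q)\times2$ and $\mathrm O_4^-(\sqrt q)$.

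In degree 6 we have $\mathrm{Aut}(S)=T:D_{12}$, where $T$ is the complement of the hexagon of lines. By Lemma 2.1 we may write $G=A:W$. This group is minimal exactly when $W$ is transitive on the lines, so that $W\cong6$, $S_3$ or $D_{12}$. A minimal group has a fixed point if and only if $A=1$.

### 5.2. Degree 5

Here $\mathrm{Aut}(S)=S_5$, and $G$ is minimal exactly when it contains an element of order 5.

**Lemma 5.1.** *Exactly two points $p,p'$ outside the lines are fixed by an element of order 5. They are fixed by $A_5$ and exchanged by odd permutations. The blowup of both is a Del Pezzo surface.*

*Proof.* The complement of the lines is $M_{0,5}$. A set of five points of $\mathbb P^1$ with a symmetry of order 5 is equivalent to $\mathbb P^1(\mathbb F_4)$, whose stabilizer is $A_5$. So it has two inequivalent orderings.

They remain inequivalent after one label is forgotten, since an equivalence would be defined over $\mathbb F_4$. Thus $p$ and $p'$ do not lie on a fibre of any of the five conic bundles. This is the condition of general position. ∎

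### 5.3. Degree 4

A surface $Z$ of degree 4 is the blowup of five points $p_1,\dots,p_5$ of a smooth conic $C$. It has ten pencils of conics $|f_i|$ and $|f_i'|$, where $|f_i|$ consists of the lines through $p_i$ and $f_i+f_i'=-K_Z$. The group $\mathrm{Aut}(Z)$ acts faithfully on them.

Let $p$ be a point outside the lines of $Z$. The cubics through $p_1,\dots,p_5$ that are singular at $p$ define a conic bundle $\phi_p$ on the blowup of $p$. Its $i$-th singular fibre consists of the members of $|f_i|$ and $|f_i'|$ through $p$.

**Lemma 5.2.** *The five points under the singular fibres of $\phi_p$ are projectively equivalent, as an ordered set, to $p_1,\dots,p_5\in C\cong\mathbb P^1$.*

*Proof.* The conic $C$ is a section of $\phi_p$. It meets the $i$-th singular fibre at its residual point of intersection with the line $\overline{pp_i}$. Passing to the residual point is an automorphism of $C$. ∎

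The following fact is in [7, §3]. It also follows quickly from §4.

**Proposition 5.3.** *Let $\Sigma=\{p_1,\dots,p_5\}\subset C$. Then $\mathrm{Aut}(Z)\cong\mathcal W_\Sigma$, acting on the ten pencils by signed permutations. This group fixes a point outside the lines.*

*Proof.* By Proposition 4.5, $\mathcal W_\Sigma$ acts on a minimal conic bundle with singular set $\Sigma$. By Theorem 3.1 this bundle is $\phi_p$ for a fixed point $p$ on a surface of degree 4. By Lemma 5.2 that surface is $Z$. On the other hand, $C$ is one of the 16 lines of $Z$, and its stabilizer embeds in $P_\Sigma$. So $\#\mathrm{Aut}(Z)\le16\,\#P_\Sigma=\#\mathcal W_\Sigma$. ∎

### 5.4. Degrees 3, 2 and 1

The surfaces, their automorphism groups and the Carter classes of the automorphisms are listed in [7] and [9]. We use three facts from these papers.

- In degree 3, $\mathrm{Aut}(S)$ lies in the rotation subgroup $\mathrm{PSU}_4(2)$ of $W(\mathsf E_6)$.
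- In degrees 2 and 1, the Geiser and Bertini involutions exist, are central, and act as $-1$ on $K_S^\perp$.
- In degree 2, the quotient of $\mathrm{Aut}(S)$ by the Geiser involution is $1,2,3,6,9,S_3$ or $2^3$.

It remains to decide which subgroups are minimal. All traces and eigenvalues below refer to $K_S^\perp$.

**Proposition 5.4.** *A group $G$ of automorphisms of a Del Pezzo surface of degree $d\le3$ is minimal if and only if one of the following holds:*

1. *some element of $G$ has no eigenvalue 1;*
2. *$d=3$ and $G$ contains two non-commuting involutions of type $4\mathsf A_1$;*
3. *$d=2$, $G\cong2^3$, and all elements of $G$ have determinant 1.*

*Proof.* The group is minimal exactly when the traces of its elements add up to zero. Condition (1) is clearly sufficient, so we assume that it fails.

*Let $d=3$.* The involutions of type $4\mathsf A_1$ correspond to tritangent planes. Such an involution preserves the three lines of its plane and is $-1$ on their orthogonal complement. Two of them commute if their planes share a line. Otherwise they generate $S_3$, and their product has type $2\mathsf A_2$ [7]. In that case the traces on $S_3$ add up to $6-3\cdot2+0=0$, so $G$ is minimal.

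Suppose that the involutions of this type in $G$ commute. If there are at least two, their planes have a unique common line, so $G$ is not minimal.

Suppose there is exactly one, say $t$. If a 3-element $g$ permuted its three lines cyclically, $tg$ would have no eigenvalue 1. Hence $G$ preserves one of the three lines.

Suppose there is none. By [3], the only remaining class with negative trace is $\mathsf A_2+2\mathsf A_1$, of trace $-1$. Its elements are products $gu$. Here $g$ has type $\mathsf A_2$ and trace 3, and $u$ is one of the nine involutions of the rotation subgroup $3^2:2$ of the Weyl group of $\mathsf A_2^\perp=2\mathsf A_2$. Any four of the nine generate $3^2:2$, which together with $g$ gives an element of type $3\mathsf A_2$. So at most three occur for each $g$, and the sum of all traces is at least 6.

*Let $d\le2$.* A non-central involution, or its product with the central one, is a product of $m\le(9-d)/2$ commuting reflections. If $m\le2$, or if $m=3$ and $d=1$, it comes from an elation acting on the blown-up points as a product of $m$ transpositions. The first case gives three collinear points, and the second contradicts Lemma 2.2. Hence the trace is $\pm1$ for $d=2$ and $0$ for $d=1$.

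For $d=2$ only the non-cyclic groups $2^2$, $2^3$ and $S_3$ remain. The traces show that $2^2$ is not minimal, and that $2^3$ is minimal exactly in case (3). An element of order 3 in $S_3$ is conjugate to its inverse, so it has exactly three fixed points in the anticanonical plane. By the Lefschetz formula its trace is nonnegative. Thus $S_3$ is not minimal.

For $d=1$, $K_S^\perp$ is the Mordell–Weil group of the elliptic pencil $|-K_S|$. A nontrivial automorphism of the generic fibre has no eigenvalue 1 on it. So $G$ acts faithfully on the pencil.

Elements of odd order lift to characteristic zero [17, §5], so their orders divide 15 by [8, §6.7]. An element of order 5 with eigenvalue 1 would descend to a surface of degree 2, which is impossible. By Dickson's theorem $G$ is therefore $3$, $S_3$, $V$ or $V:3$. Elements of order 3 have trace at least $-1$, so the first two groups are not minimal.

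The invariant lattice of $V$ has rank $8/\#V$. Hence $V$ is not minimal, and $\#V=4$ in the last case. There the invariant lattice has rank 2, and its discriminant is a power of 2 because $\mathsf E_8$ is unimodular. It is not a multiple of $\mathsf A_2$, so an element of order 3 acts trivially on it. Again $G$ is not minimal. ∎

## 6. Elementary links

**Theorem 6.1** (Iskovskikh). *A birational map of minimal $G$-surfaces is a composition of isomorphisms and of the following links and their inverses.*

- *The blowup of an orbit of length $r$ on a minimal Del Pezzo surface of degree $d$, giving a conic bundle. Here $(d,r)=(9,1),(9,4),(8,2)$ or $(4,1)$.*
- *A fibrewise map of minimal conic bundles.*
- *A link $S\leftarrow Z\to S'$, where $Z$ is a Del Pezzo surface obtained by blowing up orbits of lengths $r,r'$ on minimal Del Pezzo surfaces of degrees $d,d'$. Either $K_Z^2\le2$, or $(d,r;d',r')$ is one of*
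$$(9,2;8,1),\ (9,3;9,3),\ (9,5;5,1),\ (9,6;9,6),\ (8,3;6,1),$$
$$(8,4;8,4),\ (8,5;5,2),\ (6,2;6,2),\ (6,3;6,3).$$
- *The exchange of two conic bundle structures on a Del Pezzo surface $Z$ of degree $8,4,2$ or $1$.*

This is [13, Theorems 2.5 and 2.6], applied to the twists of §3 (compare [8, §7]). Each link in that factorization is determined by an orbit of base points of the map and by extremal rays. These are defined over $k$, so each link is the twist of a link of $G$-surfaces.

**Lemma 6.2.** *The links with $K_Z^2\le2$, and the links $(8,4;8,4)$, join isomorphic minimal $G$-surfaces. For conic bundles the isomorphism respects the fibrations.*

*Proof.* It suffices to find an automorphism of $Z$ that commutes with $G$ and acts nontrivially on $\mathrm{Pic}(Z)^G$, since it then exchanges the two extremal rays. For $K_Z^2\le2$ take the Geiser or Bertini involution.

In the other case we adapt an argument of Yasinsky [19]. The rulings of $Q$ give two pencils of conics on $Z$ from different pairs, and $G$ permutes them. By Proposition 5.3 there is an automorphism that exchanges the two pencils in each of these pairs and preserves the other six. It has the required properties. ∎

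## 7. Birational classes of minimal $G$-surfaces

### 7.1. Four equivalences

We begin with some equivalences between actions without fixed points.

**(a)** An action on $\mathbb P^2$ with an invariant triangle is equivalent to its conjugate by the standard quadratic transformation of this triangle.

**(b)** Let $G=3^2:4$, $A_5$ or $A_6$ be transitive on a hyperoval $p_1,\dots,p_6$. Then the action $G\to A_6\subset\mathrm{PGL}_3(k)$ is equivalent to its conjugate by an odd permutation.

To see this, blow up the six points and contract the conic omitting $p_i$ to a point $p_i'$. By Lemma 2.2 the points $p_i'$ form a hyperoval. The lines through $p_6'$ correspond to the cubics through $p_1,\dots,p_5$ that are singular at $p_6$. By Lemma 5.2, the projection of $p_1',\dots,p_5'$ from $p_6'$ is the ordered set $p_1,\dots,p_5$ on its conic. The projection of $p_1,\dots,p_5$ from the nucleus $p_6$ is the Frobenius image of this set. Frobenius acts on $\mathbb P^1(\mathbb F_4)$ as a transposition, so the two ordered hyperovals differ by an odd permutation.

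**(c)** Let $G=D_{2n}\times\langle s\rangle$ act on $Q$, where $n\geq 3$ is odd, $D_{2n}$ acts diagonally in the standard way, and $s(u,v)=(v,u)$. Let $\alpha$ be the automorphism of $G$ that fixes $s$ and $\mu_n$ and multiplies the reflections of $D_{2n}$ by $s$. Then the action is equivalent to its composition with $\alpha$. Indeed, for the pencil $x=uv$ we have $N=\langle s\rangle$, and the two actions have the same datum.

**(d)** All minimal actions of a given group on the surface of degree 6 with $\#A=3$ are equivalent.

Here $A=\langle(1:\omega:\omega^2)\rangle$ and $A:D_{12}\cong S_3\times S_3$, so $G\cong3\times S_3$ or $S_3\times S_3$. The group $G$ has two normal subgroups of order 3. Its automorphisms that preserve $A$ are induced by $S_3\times S_3$. So the action is determined by which of the two subgroups is $A$.

The orbit $A\subset T$ and the three coordinate points form a hyperoval. Hence there is a link $(6,3;6,3)$ at this orbit. It contracts the three conics that omit one coordinate point. Each of them is $A$-invariant, so $A$ has fixed points in the new torus. Thus the link exchanges the roles of the two subgroups.

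### 7.2. The classification

For $\#\Sigma=4$, let $\Gamma_\Sigma\subset\mathrm{GL}(\mathbb Q^\Sigma)$ be generated by $\mathcal B_\Sigma$ and the reflection in the vector $(1,1,1,1)$. It is a subgroup of $W(\mathsf F_4)$ containing triality automorphisms of the root system $\mathsf D_4$.

**Theorem 7.1.** *Let $k$ be algebraically closed of characteristic 2 and let $G$ be a finite group. Every embedding $G\to\mathrm{Cr}_k(2)$ is conjugate to an action from exactly one of the following families.*

- **I.** *Minimal actions on Del Pezzo surfaces of degree at most 3.*
- **II.** *Minimal actions without fixed points on $\mathbb P^2$, on $Q$, or on the Del Pezzo surface of degree 6.*
- **III.** *Product actions.*
- **IV.** *Actions of affine type with $V\ne0$ for which (4.2) fails.*
- **V.** *Actions of dihedral type with $\#\Sigma\ge4$.*
- **VI.** *Actions of inseparable type with $\#\Sigma\ge4$.*

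*Inside the families, equivalence is described as follows.*

1. *In I it is isomorphism of $G$-surfaces.*
2. *In II it is generated by isomorphism and (a)–(d).*
3. *Two actions in III are equivalent if and only if one of the following holds:*
   - *(i) $G$ is isomorphic to a subgroup of $\mathrm{PGL}_2(k)$;*
   - *(ii) $G=A$ or $A:\langle-1\rangle$, where $A$ is non-cyclic abelian of odd order, and the characters by which $A$ acts on the factors satisfy $\chi_1\wedge\chi_2=\pm\chi_1'\wedge\chi_2'$ in $\Lambda^2\mathrm{Hom}(A,k^*)$;*
   - *(iii) they are fibrewise equivalent for some choice of a ruling on each surface.*
4. *In IV, V and VI it is fibrewise equivalence, with one exception. Two actions in VI with $\#\Sigma=4$ are equivalent if and only if their sets $\Sigma$ are projectively equivalent and, after the sets are identified, the embeddings $G\to\mathcal W_\Sigma$ are conjugate under $\Gamma_\Sigma$.*

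*The fibrewise classes are given by Theorem 4.2 and Corollary 4.3.*

The proof occupies §§7.3–7.5. By Theorem 6.1, no link joins a surface with $K_S^2\le4$ to one with $K_S^2\ge5$. So we may treat the two ranges separately.

### 7.3. Surfaces with $K_S^2\le4$

• *Del Pezzo surfaces of degree at most 3, and conic bundles with $\#\Sigma\ge6$.*

By Lemma 6.2, every link preserves the isomorphism class in the first case and the fibrewise class in the second. By Proposition 4.5 the conic bundles belong to V or VI.

• *Del Pezzo surfaces of degree 4, and conic bundles with $\#\Sigma=5$.*

By Proposition 5.3, every such Del Pezzo surface $Z$ is linked to a conic bundle $\phi_p$. Since 5 is odd, the conic bundles are of inseparable type. For $\phi_p$, the homomorphism $\sigma$ is the action on the ten pencils of $Z$. By Lemma 5.2 the ordered set $\Sigma$ does not depend on $p$ either. By Proposition 4.5, all the bundles $\phi_p$ are therefore fibrewise equivalent. The remaining links are fibrewise or covered by Lemma 6.2.

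• *Conic bundles with $\#\Sigma=4$.*

The only links that are not fibrewise exchange two pencils, say $|f_5|$ and $|f_5'|$, on a surface $Z$ of degree 4. The type is then inseparable, because in the dihedral case $\mu_n$ would act trivially on $\mathrm{Pic}(Z)$.

Let $R_b+R_b'$ be the singular members of $|f_5|$. The vectors $e_b=\frac12(R_b-R_b')$ identify $\mathbb Q^\Sigma$ with the orthogonal complement of $K_Z$ and $f_5$. The vectors $c_i=\frac12(f_i-f_i')$, $i\le4$, form another orthogonal basis. Since $(f_1+f_1')\cdot R_b=1$, we have $c_1=\frac12\sum\pm e_b$.

Let $\tau\in\mathrm{Aut}(Z)$ exchange the pencils in the first and fifth pairs and preserve the others. It acts on $\mathbb Q^\Sigma$ as the reflection in $c_1$. It also identifies the second conic bundle with the first, carrying $\rho$ to $\tau\rho\tau^{-1}$. So the link preserves $\Sigma$ and conjugates $\sigma$ by a reflection which, together with $\mathcal B_\Sigma$, generates $\Gamma_\Sigma$. This proves that the condition in (4) is necessary.

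For the converse, let $\Sigma$ be any set of four points. The double transpositions form a normal subgroup $2^2$ of $P_\Sigma$. It has a unique fixed point $p_5$, which lies outside $\Sigma$ and is fixed by $P_\Sigma$. Let $Z$ be the surface defined by $\Sigma\cup\{p_5\}$. The pencil $|f_5|$ has singular set $\Sigma$. By Proposition 5.3 its stabilizer has order $8\,\#P_\Sigma$, so $\sigma$ maps it isomorphically onto $\mathcal W_\Sigma$. Hence every fibrewise class of inseparable type with this set $\Sigma$ is realized on $Z$, and the link can always be applied.

### 7.4. Surfaces with $K_S^2\ge5$

Let $\mathcal L$ consist of family II and all actions on ruled surfaces $\mathbf F_n\to\mathbb P^1$. Let $\approx$ be the equivalence relation on $\mathcal L$ generated by isomorphism, by (a)–(d), by fibrewise equivalence, and by the exchange of the rulings of $\mathbf F_0$.

Any two actions on ruled surfaces with $N=1$ are related by $\approx$. Indeed, if $\pi_1,\pi_2$ are their actions on the base, they are fibrewise equivalent to the two rulings of the product action $(\pi_1,\pi_2)$.

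**Proposition 7.2.** *Every minimal $G$-surface with $K_S^2\ge5$ is birational to a member of $\mathcal L$. Two members are birational if and only if they are related by $\approx$.*

*Proof.* We attach to each $S$ a class $[S]\in\mathcal L/{\approx}$ whose members are birational to $S$, and we check that links preserve it. A member of $\mathcal L$ gets its own class. The other surfaces are treated in the following order.

• *$\mathbb P^2$ with a fixed point.* Take the class of the blowup of this point. If there are two fixed points, the two pencils of lines are the rulings of $\mathbf F_0$. So the choice does not matter.

• *$Q$ with a fixed point $p$.* Take the class of the plane obtained by projection from $p$. A second fixed point $p'$ does not lie on a line through $p$, since $G$ exchanges the rulings. Both $p$ and $p'$ then give the class of the pencil of conics through the two points.

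• *Degree 6 with a fixed point.* Take the class of the quadric obtained by the link at this point. We have $G=W$. Two fixed points differ by a translation from $T^W$, which commutes with $G$, so the quadric is well defined.

• *Del Pezzo surfaces of degree 5.* We use Lemma 5.1. If $G\not\subset A_5$, take the class of the quadric obtained by the link at $\{p,p'\}$. If $G\subset A_5$, the link at $p$ or $p'$ gives a plane with an invariant smooth conic, and we take its class. The group fixes the nucleus and acts faithfully on the pencil of tangents. So both points give the class with $N=1$.

• *Conic bundles with $K_S^2=6$ or $5$.* Take the class of the surface $Q$ or $\mathbb P^2$ obtained by contracting the second extremal ray.

By these definitions and Lemma 6.2, only the following links remain to be checked.

• *The links $(9,3;9,3)$.* Write $G=A:W$ by Lemma 2.1. If there is no fixed point, the link is (a). Otherwise $A=1$, and $G$ commutes with the quadratic transformation.

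• *The links $(9,6;9,6)$.* In case (2) of Lemma 2.2 the link is (b). In case (1), blow up the common centre of the normal subgroup $V=2^2$. Elements of order 3 permute the three axes, so $N=V$. The group $V$ acts by $y\mapsto y+l_v(x)$, where the $l_v$ have degree at most 1 and are not all proportional. So both ends of the link have the tautological class of $(G,V)$.

• *The links $(6,2;6,2)$ and $(6,3;6,3)$.* The centre is a union of $A$-orbits in $T$. So $\#A\le3$ at both ends, and $A=1$ exactly when $\#G\le12$. If $\#A=3$, apply (d). If $G\cong6$ or $S_3$, the action is unique up to isomorphism.

Let $G\cong D_{12}$. The two actions differ by an automorphism of $G$. The associated quadric has an orbit of three points, which spans an invariant smooth conic. Taking this conic as the diagonal, we get $G=D_6\times\langle s\rangle$ as in (c). Since $\alpha$ generates $\mathrm{Out}(G)$, the two classes agree.

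• *Fibrewise maps with $K_S^2=5$.* The two surfaces are given by transitive embeddings of $G$ in the stabilizer $S_4$ of four points of $\mathbb P^2$. For both embeddings, $N$ is the preimage of the normal subgroup $2^2$. Inspection of $G=2^2,4,D_8,A_4,S_4$ shows that such embeddings are conjugate in $S_4$.

• *Fibrewise maps with $K_S^2=6$.* Both surfaces are blowups of $Q$ at $\{(0,\infty),(\infty,0)\}$, with the fibration $x=uv$. The stabilizer of this pair is $T:\{\pm1,\pm s\}$. The group $G$ exchanges both the two points and the rulings. By Lemma 2.1, the two actions $\rho,\rho'$ therefore have the form $A:W$ with $W=\langle s\rangle$ or $\{\pm1,\pm s\}$.

Here $A$ is the set of elements of odd order in $G$. We may assume that $W$ is the same Sylow subgroup of $G$ for both actions. The element $s$ generates $W\cap N$, so it is also the same for both.

Write $A=A_+\times A_-$, where $s$ centralizes $A_+$ and inverts $A_-$. These groups act by pairs of characters $(\chi_+,\chi_+)$ and $(\chi_-,\chi_-^{-1})$. Thus $A_+$ acts on the base by $\chi_+^2$, and $A_-\subset N$ acts on the fibre by $\chi_-$. So the datum determines each of $\chi_\pm$ up to inversion. Conjugating by $\pm s$, we may assume that $\rho=\rho'$ on $A:\langle s\rangle$.

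Suppose $\rho\ne\rho'$. Then some element acts as $-1$ under $\rho$ and as $-s$ under $\rho'$. It both inverts and centralizes $A_-$, so $A_-=1$. If $A_+\ne1$, the two actions are related by (c).

Otherwise $G=2^2$. In suitable coordinates it is generated by $(u+1,v+1)$ and $(v,u)$. Project from $(\infty,\infty)$ and put $x=u+v$, $y=u$. The generators become $y\mapsto y+1$ and $y\mapsto y+x$. So both actions have the tautological class of $(G,G)$. ∎

By Lemma 4.6, the actions on ruled surfaces fall into families III and IV. A fibrewise class in IV contains no action on $\mathbf F_0$, so on IV the relation $\approx$ is fibrewise equivalence. It remains to prove assertion (3).

### 7.5. Product actions

Let $N_i$ and $P_i$ be the kernel and image of $\pi_i$. Homomorphisms to $\mathrm{PGL}_2(k)$ that are conjugate over $K$ are conjugate over $k$, by specialization. By Theorem 4.2 and Proposition 7.2, equivalence of product actions is therefore generated by isomorphisms and *moves*. A move keeps $\pi_1$ and replaces $\pi_2$ by a homomorphism $\pi_2'$ with the same restriction to $N_1$, or does the same with the indices exchanged.

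*Suppose $G$ embeds in $\mathrm{PGL}_2(k)$.* It suffices to make one of the $\pi_i$ faithful, since all actions with $N=1$ are equivalent. Assume that $N_1,N_2\neq1$. As they intersect trivially, there are two cases.

If $G$ is cyclic of odd order or dihedral, $N_1$ consists of rotations. Its faithful character extends to a faithful character of the rotation group. If $G=V:\mu_m$ with $V\ne0$, then $N_1\subset V$. The $\mu_m$-module $V$ is isotypic, so the equivariant embedding $N_1\to k$ extends to an equivariant embedding of $V$. In both cases one move makes $\pi_2$ faithful.

*Suppose $G$ is as in (ii).* Every product action is monomial and is determined by $(\chi_1,\chi_2)$. In additive notation, a move replaces $\chi_2$ by $\chi_2+j\chi_1$, and isomorphisms permute the characters and change their signs. These operations generate $\mathrm{GL}_2(\mathbb Z)$. Its orbits on the generating pairs of a finite abelian group are classified by $\pm\chi_1\wedge\chi_2$; this is the invariant of Reichstein and Youssin [15].

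*Suppose $G$ is of neither kind.* Then $N_1,N_2\ne1$ for every product action. Call $\pi_i$ *movable* if some move changes its conjugacy class. We claim that $\pi_1$ and $\pi_2$ are never both movable. It follows that all nontrivial moves in a chain keep the same projection, which gives (iii).

Let $C$ be the centralizer of $\pi_2(N_1)$ in $\mathrm{PGL}_2(k)$. A move gives a cocycle $g\mapsto\pi_2'(g)\pi_2(g)^{-1}$ of $P_1$ with values in $C$. If $\pi_2$ is movable, then $H^1(P_1,C)\ne0$. In particular $C\ne1$, so either $N_1$ is cyclic of odd order and $C=k^*$, or $N_1$ is a 2-group and $C=k$. Assume that both projections are movable. There are three cases.

- *Both $N_i$ have odd order.* Then each $P_i$ is cyclic or dihedral. If $P_2$ is dihedral, its sign character is trivial on $N_1$, so it is also the sign character of $P_1$; and conversely. Thus $G=A$ or $A:\langle-1\rangle$, which we have excluded.
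- *$N_1$ has odd order and $N_2$ is a 2-group.* Since $H^1(P_2,k)\ne0$, the group $P_2$ is dihedral. Its sign character factors through $P_1=V:\mu_m$, which forces $m=1$. But then $H^1(P_1,k^*)=0$.
- *Both $N_i$ are 2-groups.* Then $G=U:\mu_m$, where $U\subset k^2$ consists of translations and $\mu_m$ acts by two faithful characters $\chi_1,\chi_2$. Each $k_{\chi_i}$ is an infinite sum of copies of one simple $\mathbb F_2[\mu_m]$-module. Since
$$0\ne H^1(P_1,k_{\chi_2})=\mathrm{Hom}_{\mu_m}(\pi_1(U),k_{\chi_2}),$$
the two simple modules coincide. Hence $U$ embeds in $k_{\chi_1}$, and $G$ embeds in $\mathrm{PGL}_2(k)$, which we have excluded.

This proves the claim and completes the proof of Theorem 7.1. ∎

The equivalences (a), (b) and (c) do not change the conjugacy class of the image of $G$ in $\mathrm{Aut}(S)$. For subgroups we therefore get a simpler statement.

**Corollary 7.3.** *Two subgroups from families I and II are conjugate in $\mathrm{Cr}_k(2)$ if and only if they are conjugate by an isomorphism of the surfaces, with one exception. The groups $A:6$ and $A:S_3$ of order 18 on the surface of degree 6 are conjugate in $\mathrm{Cr}_k(2)$.*

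**Example 7.4.** The exception in (4) is not vacuous. Let $\#\Sigma=4$ and $G=\mathcal W_\Sigma\cap E\cong2^3$. This group acts trivially on the base. Its conjugate by the reflection in $(1,1,1,1)$ acts on the base through $2^2$. So the two actions are equivalent, but not fibrewise equivalent.

## 8. What is left?

- *Tabulate the subgroups in family I.* Theorem 7.1 reduces their conjugacy to conjugacy inside the finite groups listed in [7] and [9], and Proposition 5.4 selects the minimal ones. We have not printed the resulting lists.
- *Treat fields of characteristic 2 that are not algebraically closed.* The proof of Theorem 4.2 uses Tsen's theorem, so obstructions in Brauer groups have to be taken into account.
- *Classify non-reduced finite subgroup schemes.* Our arguments apply only to abstract finite groups.

## 9. Table

The invariants in families IV–VI are taken up to a projective transformation of the base. To pass from actions to subgroups, one also divides by $\mathrm{Aut}(G)$.

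| Family | Surface or group | Complete invariant |
|---|---|---|
| I | degree 1, 2, 3, with $G$ as in Proposition 5.4 | the $G$-surface |
| II | degree 6, 8, 9, no fixed point | the $G$-surface, modulo (a)–(d) |
| III | $G$ embeds in $\mathrm{PGL}_2(k)$ | none: there is one class |
| III | $A$ or $A:\langle-1\rangle$, with $A$ non-cyclic of odd order | $\pm\chi_1\wedge\chi_2$ |
| III | other subgroups of $\mathrm{PGL}_2(k)^2$ | the datum of a ruling, as in (iii) |
| IV | $N=V:\mu_m$ with $V\ne0$ | $\pi$, $\chi$ and $\beta:\mathbb P^1\to\mathbb P(H)$ |
| V | $D_{2n}\times P$, with $\#\Sigma\ge4$ even | $\pi$, $\{\chi,\chi^{-1}\}$ and $\Sigma$ |
| VI | $G\subset\mathcal W_\Sigma$, with $\#\Sigma\ge5$ | $\Sigma$ and $G\to\mathcal W_\Sigma$ modulo $\mathcal B_\Sigma$ |
| VI | $G\subset\mathcal W_\Sigma$, with $\#\Sigma=4$ | $\Sigma$ and $G\to\mathcal W_\Sigma$ modulo $\Gamma_\Sigma$ |
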